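# Feedback Vertex Set in Bidirected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a bidirected graph every vertex has two ends, and a cycle must enter each of its vertices at one end and leave at the other. We give a randomized algorithm that decides in time $f(k)\,n^{O(1)}$ whether a bidirected graph on $n$ vertices has a feedback vertex set (FVS) of size at most $k$. This settles the parameterized complexity of the problem, up to the use of randomness. The same bound follows for destroying all properly colored cycles of an edge-colored graph, and for the forcing and anti-forcing numbers of a perfect matching in an arbitrary graph.

## 1 Introduction

Undirected and directed cycles have a classical common generalization: cycles that alternate with respect to a perfect matching. The same objects are studied as cycles of *bidirected graphs* and as *properly colored cycles* of edge-colored graphs. A digraph corresponds to a matching in a bipartite graph. An undirected graph corresponds to a coloring in which all edges have different colors.

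The *Feedback Vertex Set (FVS)* problem asks for at most $k$ vertices that meet all cycles. For a perfect matching $M$, it asks for $k$ edges of $M$ that lie together in no other perfect matching. The least such $k$ is the *forcing number* of $M$ [11]. The least number of edges outside $M$ whose deletion makes $M$ unique is its *anti-forcing number* [14]. In bipartite graphs both questions reduce to FVS in digraphs. In general graphs a walk need not contain a path, and Menger's theorem fails [3, 10], so the usual arguments with separators do not apply. *We show that* FEEDBACK VERTEX SET *nevertheless remains fixed parameter tractable in bidirected graphs.*

Here a problem is *fixed parameter tractable (FPT)* if it can be solved in time $f(k)\,n^{O(1)}$ for a computable function $f$. Our algorithm is randomized with one-sided error: it never returns an incorrect set, and it finds a solution with probability at least $1/2$ if there is one. The input may declare vertices undeletable.

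Chen et al [4] proved that FVS in digraphs is FPT, and Lokshtanov, Ramanujan and Saurabh [16] recently lowered the dependence on $k$ to $2^{O(k\log^* k)}$. Bonsma and Lokshtanov [2] gave an FPT algorithm for *mixed graphs*, a different common generalization of graphs and digraphs. Ramanujan and Saurabh [20] solved cut problems in skew-symmetric graphs, which concern walks rather than paths. Computing the forcing number of a matching is NP-hard already in bipartite graphs [1]. Gutin et al [10] studied five notions of acyclicity for edge-colored graphs. We solve the deletion problem for the most general one, the absence of properly colored cycles. As far as we know, neither an FPT algorithm nor a parameterized hardness result was known for it.

Our algorithm shares a feature with that of Bonsma and Lokshtanov [2]: after suitable preparation, the unknown FVS is also an *undirected cut* between the vertices of a known FVS, except at a few branching vertices. In mixed graphs the undirected part is given, and there are only $O(k)$ candidate branching vertices. In bidirected graphs both depend on the solution. To expose them we extend the shadow covering method of Marx and Razgon [18] and Chitnis et al [5, 6] to alternating paths.

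Section 2 contains definitions and Section 3 an outline. Section 4 introduces the undirected cuts. Section 5 develops the structure of shadows, and Section 6 shows how to cover them. Section 7 combines these tools into a recursive algorithm. Section 8 derives the main theorem and its consequences.

## 2 Preliminaries

In a *bidirected graph* $G$ with vertex set $V$, every vertex $v$ has two *ends* $v^+$ and $v^-$, and every edge joins two distinct ends. Parallel edges are discarded. For an end $e$, the other end of the same vertex is $\bar e$. The undirected multigraph $\hat G$ has the ends as its nodes. It contains the edges of $G$ and a *link* $v^+v^-$ for every vertex $v$. A *cycle* of $G$ is a cycle of $\hat G$ that alternates between links and edges. Thus $G$ is *acyclic* if and only if the links form the only perfect matching of $\hat G$. A set $X\subseteq V$ is a *FVS* if $G-X$ is acyclic.

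A *path* of $G$ is a sequence $e_0,\ldots,e_m$ of ends of distinct vertices such that $e_{h-1}\bar e_h$ is an edge for all $1\le h\le m$. We say that $e_0$ *reaches* $e_m$. A path *contains* only the ends that it lists. Its reverse is the path $\bar e_m,\ldots,\bar e_0$. Reachability and acyclicity can be tested in polynomial time by matching algorithms.

We use three facts from matching theory, for which we refer to [17].

**Theorem 1 (Kotzig [13])** *If a nonempty graph has a unique perfect matching, then some edge of this matching is a bridge.*

**Theorem 2 (Gallai, Edmonds)** *Let $R$ be the set of nodes of a graph that are missed by some maximum matching. Every component of the subgraph induced by $R$ has a perfect matching after deleting any one node. Every maximum matching matches all but one node of each component internally, and matches the neighbors of $R$ into distinct components.*

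Third, the *Tutte matrix* $T$ of a graph is the skew-symmetric matrix with an indeterminate $T_{uv}=-T_{vu}$ for each edge $uv$, and zeros elsewhere. A principal submatrix is nonsingular if and only if its nodes have a perfect matching. If $T$ is nonsingular and $u\neq v$, then $(T^{-1})_{uv}=\pm\mathrm{Pf}(T-u-v)/\mathrm{Pf}(T)$.

We also use flow-augmentation.

**Theorem 3 (Kim et al [12])** *There is a randomized polynomial time algorithm that, given a digraph with nodes $s,t$ and an integer $k$, adds arcs of infinite capacity such that each minimal $st$-cut with at most $k$ arcs becomes a minimum $st$-cut with probability $2^{-O(k^4\log k)}$.*

A *sunflower* with *kernel* $Y_0$ is a family of sets any two of which intersect exactly in $Y_0$. Any family of more than $k!(N-1)^k$ sets of size $k$ contains a sunflower with $N$ sets [8].

We assume $n\ge4$. A quantity is *small* if it is at most $(\log n)^{g(k)}$ for a computable function $g$. Every computable function of $k$ is small, and so is a small quantity raised to a power that is a computable function of $k$. A small quantity is at most $f(k)\,n$ for some computable $f$. A probability is *noticeable* if its inverse is small.

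## 3 Outline of the algorithm

Iterative compression [21] reduces FVS to the following problem.

$W$-DISJOINT FVS:
INSTANCE: A bidirected graph $G$, a FVS $W$ with $|W|\le k+1$, a set $D\subseteq V\setminus W$, and an integer $p\le k$.
TASK: Find a FVS $X\subseteq D$ with $|X|\le p$, if there is one.

We call the vertices of $W$ *terminals*. Let $X$ be a solution. Some ends reach no terminal in $G-X$, and the vertices that these ends reach form the *shadow* of $X$. Delete $X$ and its shadow. By Theorem 1 the remaining graph has a link that is a bridge, and there are ends of terminals on both sides of it. So $X$, together with this one link, is an undirected cut between terminals. If we knew the cut, we could recurse on its two sides, each of which has fewer terminals.

There are two obstacles. The first is that the shadow is unknown. We therefore compute a random set $Z$ that contains it and avoids $X$. For this, every vertex needs a short list of the relevant sets that can put it in a shadow. In digraphs such lists consist of important separators. We build them by induction on the size of the sets, and bound their length in Lemma 8.

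The second obstacle is that there may be $n^{\Omega(k)}$ cuts, and enlarging one side of a cut can create cycles on that side. We arrange the cuts in a lattice and show that only boundedly many are maximal among those whose left side is solvable (Lemma 14). These are found by binary search.

## 4 Undirected cuts: the torso and its lattice

Let $Z\subseteq V\setminus W$. A *segment* is an alternating path in $\hat G$ that begins and ends with an edge, whose internal nodes belong to $Z$, and whose two endpoints do not. The *torso* $\Gamma$ is the multigraph on the ends of $V\setminus Z$ that has their links, and an edge for every pair of ends joined by a segment. Every cycle of $G$ contains a terminal, and so gives a cycle of $\Gamma$.

Suppose that some non-terminals have a *color* from $\{1,\ldots,k\}$. A set is *colorful* if its vertices are colored and have distinct colors. Let $A$ and $B$ be disjoint sets of nodes of $\Gamma$. A *cut* $S$ consists of a colorful set $S^\circ\subseteq V\setminus Z$ with no ends in $A\cup B$, and at most one link of another vertex, whose deletion separates $A$ from $B$ in $\Gamma$.

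**Construction** Within this construction only, erase the color of each vertex with probability $1/2$, and always erase it if the vertex has an end in $A\cup B$. Then build a network as follows.

1. An uncolored vertex $v\notin Z$ has nodes $v^+,v^-$, joined by two opposite unit arcs of *type* 0. For its ends put $e^{\rm in}=e^{\rm out}=e$.
2. A colored vertex $v\notin Z$ has nodes $v^{\rm in},v^{\rm out}$ and a unit arc $(v^{\rm in},v^{\rm out})$, whose type is its color. For its ends put $e^{\rm in}=v^{\rm in}$ and $e^{\rm out}=v^{\rm out}$.
3. For every edge $ef$ of $\Gamma$ other than a link, add infinite arcs $(e^{\rm out},f^{\rm in})$ and $(f^{\rm out},e^{\rm in})$. Add infinite arcs from a source $s$ to $A$ and from $B$ to a sink $t$.
4. Apply Theorem 3 with parameter $k+1$, and find a maximum flow. Abort if its value exceeds $k+1$.
5. Assign distinct random types to the flow paths. Make every unit arc infinite unless it lies on the path of its own type. Abort if this increases the maximum flow.

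Let $\mathcal L$ be the set of minimum $st$-cuts of the network. Each $S\in\mathcal L$ has one arc on each flow path, and we identify $S$ with the vector of their positions. Let $V(S)$ be the set of vertices to which these arcs belong, and let $S^\circ$ consist of those whose arc has nonzero type. All sets $S^\circ$ are colorful and have the same colors.

Let $\mathrm{src}(S)$ be the set of nodes reachable from $s$ after deleting $S$. On each flow path it contains exactly the nodes before the arc of $S$. By submodularity, $\mathcal L$ is closed under coordinatewise minimum and maximum, and $\mathrm{src}(S\vee S')=\mathrm{src}(S)\cup\mathrm{src}(S')$. Flow computations give the greatest element of $\mathcal L$, and the least element that satisfies given lower bounds on the coordinates.

A vertex is *left* of $S$ if both its nodes are in $\mathrm{src}(S)$, and *right* of $S$ if neither is. Let $G_A(S)$ be the subgraph of $G$ induced by $Z$ and the vertices left of $S$. Define $G_B(S)$ in the same way for the right side. As $S$ increases, $G_A(S)$ grows and $G_B(S)$ shrinks.

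**Proposition 4** *Each inclusion-wise minimal cut belongs to $\mathcal L$ with noticeable probability. For every $S\in\mathcal L$, every cycle of $G-S^\circ$ lies in $G_A(S)$ or in $G_B(S)$.*

**Proof:** With probability at least $2^{-k-1}$, the vertices of a given minimal cut keep their colors and the vertex of its link is uncolored. The cut then corresponds to a minimal $st$-cut. With noticeable probability it becomes minimum in Step 4, and each flow path receives the type of its cut arc in Step 5.

Now let $S\in\mathcal L$. If a segment joins ends $e,f$ of vertices outside $S^\circ$, then $e^{\rm in},e^{\rm out},f^{\rm in},f^{\rm out}$ lie on a closed walk that avoids $S$. So they are all in $\mathrm{src}(S)$ or all outside it. Hence a cycle of $\Gamma$ that avoids $S^\circ$ changes sides precisely when it uses the link of $S$. It cannot change sides exactly once, so it stays on one side. □

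## 5 The structure of shadows: traps and blocks

Let $Y\subseteq V\setminus W$, and let $\beta$ be an end of a vertex outside $Y$. The pair $(\beta,Y)$ is a *trap* if $\beta$ reaches no end of a terminal in $G-Y$. Let $R$ be the set of ends that it reaches. The vertices with an end in $R$ form the *region* of the trap. The *shadow* $\mathrm{sh}(Y)$ is the union of the regions of all traps $(\beta,Y)$.

**Proposition 5** *For a trap $(\beta,Y)$, the set $R$ is partitioned into* blocks *with the following properties.*

1. *A block $C$ consists of an end $b$ with $\bar b\notin R$, called its* base, *and both ends of zero or more other vertices. The base reaches every end of $C$ by a path inside $C$. One block, the* root, *has base $\beta$.*
2. *If $ef$ is an edge of $G-Y$ with $e\in C$, then $f\in C$, or $\bar f$ is the base of a block, called a* child *of $C$. The child relation is acyclic, and every block is a descendant of the root. (A block counts as its own descendant.)*
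3. *A path of $G-Y$ that starts in $C$ and does not contain $\bar b$ stays in the descendants of $C$. No end of $C\setminus\{b\}$ reaches $b$ in $G-Y$.*
4. *Every cycle of $G-Y$ avoids the region. So does every path of $G-Y$ whose first and last vertices lie outside the region.*

**Proof:** Delete $\bar\beta$ and the ends of $Y$ from $\hat G$. The remaining links form a matching that misses only $\beta$, and $R$ is the set of nodes missed by some maximum matching. Let the blocks be the components given by Theorem 2. This yields Part 1 and the first statement of Part 2. A cycle in the child relation would, by Part 1, give a cycle of $G$ without terminals.

By Part 2, the successor of an end of $C$ on a path is another end of $C$, or $\bar b$, or the base $b'$ of a child. In the last case $\bar b'$ cannot occur later. This proves the first statement of Part 3, and shows that all blocks descend from the root. A path from $C\setminus\{b\}$ to $b$ would make $C$ a child of one of its descendants.

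If a path enters the region from outside, then by Part 2 its first end in the region is a base. It then stays in $R$ by Part 3. This gives Part 4, where a cycle is traversed starting from a terminal. □

For a block $C$ with base $b$, let $Y(C)$ be the set of vertices of $Y$ with an end adjacent to a descendant of $C$. Then $(b,Y(C))$ and $(b,Y)$ are traps whose blocks are the descendants of $C$. There is a path from $b$ through these blocks to every vertex of $Y(C)$. The block is *full* if $Y(C)=Y$. A *core* is a full block without full children. Every full block has a core among its descendants.

A set $Y$ is *thin* if $Y\cap\mathrm{sh}(Y')=\emptyset$ for all $Y'\subseteq Y$. In that case $\mathrm{sh}$ is monotone on the subsets of $Y$, because deleting further vertices of $Y$ changes no region. The set $Y$ is *minimal for* a vertex $v$ if $v\in\mathrm{sh}(Y)$, but $v\notin\mathrm{sh}(Y')$ for all $Y'\subsetneq Y$. A trap $(\beta,Y)$ is *proper* if $Y$ is minimal for the vertex of $\beta$. Its root is then full.

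**Proposition 6** *Let $Y$ be thin.*

1. *If $Y$ is minimal for $x$, then $x$ has an end in the root of a proper trap $(\beta,Y)$.*
2. *If $(\beta,Y)$ is proper and $Y'\subsetneq Y$, then every path of $G-Y'$ from $\beta$ to a vertex of $Y\setminus Y'$ avoids $\mathrm{sh}(Y')$. In particular, $(b,Y)$ is proper for the base $b$ of every full block.*

**Proof:** Take a trap whose region contains $x$, and let $\beta$ be the base of the block of $x$. If $(\beta,Y)$ is not proper, then the vertex of $\beta$ lies in $\mathrm{sh}(Y')$ for some $Y'\subsetneq Y$, and so it is not $x$. A path of $G-Y$ from $x^+$ to a terminal would contain $\bar\beta$ by Proposition 5(3), but would avoid $\mathrm{sh}(Y')$ by Proposition 5(4). So there is no such path, and $(x^+,Y)$ is a proper trap.

Part 2 follows from Proposition 5(4), since both extreme vertices of the path lie outside $\mathrm{sh}(Y')$. The base of a full block lies on such a path for every $Y'\subsetneq Y$. □

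For digraphs, the next statement is known as the anti-isolation lemma (see [19]), and is proved with important separators. We replace flows by ranks of submatrices of the inverse Tutte matrix, in the spirit of the path-matchings of Cunningham and Geelen [7].

**Lemma 7** *There is a computable function $a$ with the following property. Let $H$ be an acyclic bidirected graph with ends $\gamma,g_1,\ldots,g_N$, and let $Y_1,\ldots,Y_N$ be sets of at most $k+1$ vertices. If $\gamma$ reaches $g_j$ in $H-Y_i$ exactly when $i=j$, then $N\le a(k)$.*

**Proof:** By attaching a new vertex to each $g_i$ and using its free end instead, we may assume that no edge is incident with $g_i$. Let $P_i$ be a path from $\gamma$ to $g_i$ in $H-Y_i$. Let $T$ be the Tutte matrix of $\hat H$, and let $\Omega=T^{-1}$ over the field of rational functions. Then $\Omega_{\bar ef}\ne0$ if and only if $e$ reaches $f$. Put $r(u)=(\Omega_{ug_1},\ldots,\Omega_{ug_N})$. The vector $r(\bar g_i)$ is a nonzero multiple of the $i$-th unit vector.

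Let $F$ be a subspace, and let $c=\mu\Omega$ be a row vector such that $r(w)\in F$ whenever $\mu_w\ne0$. Suppose that all partial derivatives of $\sum_w\mu_wr(w)=(c(g_1),\ldots,c(g_N))$ lie in $F$. For adjacent nodes $u,v$ of $\hat H$, the derivative of $r(w)$ with respect to $T_{uv}$ is $-\Omega_{wu}r(v)+\Omega_{wv}r(u)$. Differentiating the sum therefore gives

$$c(u)\,r(v)\equiv c(v)\,r(u)\pmod F.\tag{1}$$

*Claim.* For every subspace $F$ containing $r(\bar\gamma)$ there is a set $E$ of at most $2\dim F$ ends such that, whenever $r(\bar g_i)\notin F$, the last end $e$ of $P_i$ with $r(\bar e)\in F$ lies in $E$.

Let $E_0=\{e: r(\bar e)\in F\}$. Let $\mathcal C$ be the space of vectors $\mu\Omega$ with $\mu$ supported on $\{\bar e:e\in E_0\}$ and $\sum_w\mu_wr(w)=0$. The submatrix $(\Omega_{\bar ef})_{e,f\in E_0}$ is nonsingular, as is seen by setting the variables of all edges other than links to zero. Hence the coordinates $c(e)$ with $e\in E_0$, regarded as linear forms on $\mathcal C$, have rank at least $|E_0|-\dim F$. Let $E$ consist of those $e\in E_0$ whose form is zero or a multiple of the form of another member of $E_0$. The rank is at most $|E_0|-|E|/2$, so $|E|\le2\dim F$.

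All $c\in\mathcal C$ satisfy (1). So if the form $c(u)$ is nonzero and $v$ is a neighbor of $u$ with $r(v)\notin F$, then $c(v)$ is a nonzero multiple of $c(u)$. Let $e=e_h$ be as in the claim, and assume that $c(e)$ is nonzero. Follow the nodes $\bar e_{h+1},e_{h+1},\ldots,g_i$. Since $c(g_i)=0$, one of them has its $r$-vector in $F$. By the choice of $e$, the first such node is some $e_m$. Its predecessor $\bar e_m$ lies in $E_0$, and $c(\bar e_m)$ is a nonzero multiple of $c(e)$. Thus $e\in E$, which proves the claim.

Let $F_i$ be spanned by $r(\bar\gamma)$, $r(\bar g_i)$ and the vectors $r(w)$ for the ends $w$ of $Y_i$. Let $c_i$ be row $\bar\gamma$ of the inverse Tutte matrix for $H-Y_i$, padded with zeros. Then $c_iT$ is supported on $\bar\gamma$ and the ends of $Y_i$, and $c_i(g_j)=0$ for $j\ne i$. So (1) holds for $c_i$ and $F_i$. As $c_i$ is nonzero on $P_i$, we obtain

$$r(v)\in F_i+\langle r(e)\rangle\quad\text{for every $e$ on $P_i$ and every neighbor $v$ of $e$ in $\hat H$.}\tag{2}$$

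This remains true when $F_i$ is enlarged.

Start with $F=\langle r(\bar\gamma)\rangle$. We discard indices and enlarge the spaces in rounds, maintaining $F\subseteq F_i$. The *gap* $\dim F_i-\dim F$ is initially at most $2k+3$. To *select for $F$*, discard the at most $\dim F$ indices with $r(\bar g_i)\in F$, and keep a fraction of at least $1/(2\dim F)$ of the others for which the claim gives the same end.

In one round, select for $F$ and obtain an end $e$. Put $F'=F+\langle r(e)\rangle$ and $F_i'=F_i+\langle r(e)\rangle$. Select for $F'$ and obtain an end $e'$. It has a neighbor $v$ with $r(v)\notin F'$. Add $r(v)$ to $F'$ and to all $F_i'$.

Neither addition increases a gap, and we show that one of them decreases it. If $r(e)\in F_i\setminus F$, the first does. Otherwise $F'\cap F_i=F$, and we claim that $r(e')\in F_i'$. This is clear if $e'=e$. If not, then $e'$ comes after $e$ on $P_i$, so $r(\bar e')\in F'\setminus F$ and hence $r(\bar e')\notin F_i$. By (2), applied to the link at $e'$, we get $r(e')\in F_i+\langle r(\bar e')\rangle\subseteq F_i'$. Now (2) gives $r(v)\in F_i'$, so the second addition decreases the gap.

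Thus no index survives $2k+4$ rounds. Since $\dim F=O(k)$ throughout, $N\le (k+2)^{O(k+1)}$. □

The following lemma is what keeps our lists short.

**Lemma 8** *There is a computable function $a'$ with the following property. Let $Y_1,\ldots,Y_N$ be distinct thin sets of the same size, at most $k$, forming a sunflower with kernel $Y_0$. Let $(\beta_i,Y_i)$ be proper traps whose roots all contain an end of a vertex $x$. Suppose that every vertex outside $\mathrm{sh}(Y_0)$ has an end in a core or in a non-full block of at most $\ell$ of these traps, where $\ell\ge1$. If $N>a'(k)\,\ell$, then $Y_i\subseteq Y_j\cup\mathrm{sh}(Y_j)$ for some $i\ne j$.*

**Proof:** Assume that there is no such pair. Let $R_i$ be the set of ends reached in the $i$-th trap. In this proof, the constants in the $O$-notation depend on $k$.

We will twice use the following sampling argument. Declare some ordered pairs and triples of distinct indices *bad*, by a constant number of rules. Suppose that for each rule, one of the indices has only $O(\ell)$ bad values once the others are fixed. Then a set of sufficiently many indices, still $O(\ell)$, contains $a(k)+1$ indices without bad pairs or triples. Indeed, for a random choice the expected number of these is less than 1.

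A *tail of $i$* is a path from the base of a core of $R_i$, through descendants of this core, to a vertex of $Y_i\setminus Y_0$. A tail can be extended backwards to $\beta_i$, so it avoids $\mathrm{sh}(Y_0)$ by Proposition 6(2). Hence every vertex lies on tails of at most $\ell+1$ indices. An end is a *source for $i$* if it reaches the base of a core of $R_i$ by a path inside $R_i$.

*Step 1: every end $\gamma$ is a source for $O(\ell)$ indices.*

Consider only indices for which $\gamma$ is a source. Let $P_i$ be a path inside $R_i$ from $\gamma$ to the base $b_i$ of a core. Call $(i,j)$ bad if a tail of $i$ meets $Y_j$. For fixed $j$ there are $O(\ell)$ such $i$.

For the other pairs, let $C_{ij}$ be the block of $R_j$ that contains $b_i$, or $\emptyset$ if $b_i\notin R_j$. Suppose it is a block, with base $d$. By assumption, some tail from $b_i$ leads to a vertex outside $Y_j\cup\mathrm{sh}(Y_j)$. By Proposition 5(3) this tail contains $\bar d$. This has two consequences:

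- A given block of $R_j$ equals $C_{ij}$ for at most $\ell+1$ values of $i$.
- The vertex of $d$ is not on $P_i$. Indeed, $\bar d\ne b_i$, and $P_i$ followed by the tail is a path, by Proposition 5(2).

By the first consequence, each of the following holds for $O(\ell)$ values of $i$ when $j$ and $m$ are fixed. We declare these cases bad as well.

(a) $\gamma\in C_{ij}$.

(b) $C_{ij}$ contains an end of $Y_m$.

(c) $C_{ij}$ contains the base of a block of $R_m$ in which an end of $Y_j$ lies.

If Step 1 fails, we can restrict to $a(k)+1$ indices without bad pairs or triples.

By (a), there is a last end $g_{ij}$ of $P_i$ outside $C_{ij}$. We have $g_{ij}\notin R_j$. This is clear if $C_{ij}=\emptyset$. Otherwise the next end $f$ of $P_i$ lies in $C_{ij}$ and is not its base. So $g_{ij}$ is adjacent to $\bar f\in C_{ij}$, and Proposition 5(2) shows that it is not in $R_j$.

Let $g_i=g_{ij}$ be the earliest of these ends on $P_i$, over all $j\ne i$. We claim that $g_i\notin R_m$ for all $m\ne i$. Suppose that $g_i$ lies in a block $C'$ of $R_m$, with base $b'$. Then $m\ne j$, and $g_{im}$ comes later on $P_i$. All ends of $P_i$ after $g_i$ lie in $C_{ij}$, so by (b) the part of $P_i$ from $g_i$ to $g_{im}$ avoids $Y_m$. It leaves $R_m$, and therefore contains $\bar b'$. Hence $\bar b'$ and $b'$ lie in $C_{ij}$, and neither is its base $d$.

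By (c), the block $C'$ avoids $Y_j$. Since $b'$ does not reach $d$ in $G-Y_j$, we have $d\notin C'$. As $\bar d\ne b'$, also $\bar d\notin C'$. So the path from $b'$ to $g_i$ inside $C'$ stays in $R_j$, by Proposition 5(3). This contradicts $g_{ij}\notin R_j$, and proves the claim.

Finally, add to $Y_i$ the vertex of the base of the block of $R_i$ that contains $\gamma$, unless this base is $\gamma$ itself. After deleting the resulting set, $\gamma$ reaches only ends of $R_i$, and $P_i$ is still present. Thus $\gamma$ reaches $g_i$ but no other $g_j$. This contradicts Lemma 7 for $H=G-W$.

*Step 2: $N=O(\ell)$.*

Discard the $O(\ell)$ indices for which an end of $x$ is a source. Let $z_i$ be the vertex of $\beta_i$. The root is full, so $\beta_i$ is a source for $i$. Hence $z_i\ne x$, and both ends of $x$ lie in the root of $R_i$.

Fix a path from $\beta_i$ to the base of a core, and extend it by tails to all vertices of $Y_i\setminus Y_0$. Call the resulting paths the *routes of $i$*. Every end on a route is a source for $i$ or lies on a tail of $i$. By Step 1, every vertex is on routes of $O(\ell)$ indices.

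Call $(i,j)$ bad if a route of $i$ meets $Y_j\cup\{z_j\}$. For fixed $j$ there are $O(\ell)$ such $i$. Also call $(i,j)$ bad if $z_i$ has an end in a non-full block of $R_j$. Since $z_i\notin\mathrm{sh}(Y_0)$, for fixed $i$ there are at most $\ell$ such $j$. If Step 2 fails, we can restrict to $a(k)+1$ indices without bad pairs.

For $i\ne j$, the end $\beta_i$ is not in the root of $R_j$. Otherwise all routes of $i$ would stay in $R_j$ by Proposition 5(3), giving $Y_i\subseteq Y_j\cup\mathrm{sh}(Y_j)$.

Reverse a path from $\beta_i$ to $x^-$ inside the root of $R_i$. This shows that in $G-Y_i-z_i$, the end $x^+$ reaches an end $f_i$ that is joined to $\beta_i$ by an edge. By Lemma 7 there are $i\ne j$ such that $x^+$ reaches $f_i$ in $G-Y_j-z_j$. Such a path lies inside $R_j$. By Proposition 5(2), either $\beta_i$ lies in the block of $f_i$, which then is not the root, or $\bar\beta_i$ is the base of a child of that block. In both cases $x^+$ reaches, inside $R_j$, the base of a block that contains an end of $z_i$. This block is full, because $(i,j)$ is not bad. It has a core among its descendants, so $x^+$ is a source for $j$. But such indices were discarded. □

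## 6 An algorithm for covering shadows: short lists

Fix a coloring of some non-terminals, and assume $W\ne\emptyset$. A set $Y'$ *dominates* $Y$ if every cycle that meets $Y$ also meets $Y'$. By Proposition 5(4), this holds when $Y\subseteq Y'\cup\mathrm{sh}(Y')$. A colorful set $Y$ is *rigid* if no other colorful set that uses only colors of $Y$ dominates it.

Subsets of a rigid set are rigid, since a subset can be replaced by any set that dominates it. A rigid set $Y$ is also thin: if $y\in Y\cap\mathrm{sh}(Y')$ with $Y'\subseteq Y$, then $Y\setminus\{y\}$ dominates $Y$.

Suppose that every vertex $v$ has a list $L(v)$ of at most $\ell$ sets, all minimal for $v$. The procedure COVER($L$) chooses each set that occurs in the lists independently with probability $1/(\ell+1)$. It returns the set $Z$ of vertices whose list contains a chosen set. Terminals have empty lists, so $Z\cap W=\emptyset$.

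**Proposition 9** *Let $\mathcal Y$ be a family of at most $2^k$ sets, and let $P$ be a set of at most $k+1$ vertices that lie in none of their shadows. With probability at least $(\ell+1)^{-2^k}3^{-k-1}$, the set $Z$ avoids $P$ and contains every vertex whose list has a member of $\mathcal Y$.*

**Proof:** It suffices that all listed members of $\mathcal Y$ are chosen, and that none of the at most $(k+1)\ell$ sets on the lists of $P$ is chosen. These two families are disjoint. □

Algorithm 1 computes the lists. Runs in which the construction aborts are skipped. The numbers $\rho_j$ are fixed in the proof below.

**Algorithm 1** Computing the lists

INPUT: A bidirected graph $G$ with a FVS $W$, and a coloring.
OUTPUT: A list $L_k(v)$ for every vertex $v$.

1. $L_0(v):=\{\emptyset\}$ if $v\in\mathrm{sh}(\emptyset)$, and $L_0(v):=\emptyset$ otherwise.
2. **for** $j=1,\ldots,k$ **do** Lines 3–5.
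3. For every end $e$ of every vertex $v\notin W$, repeat $\rho_j$ times: let $Z:=\mathrm{COVER}(L_{j-1})\setminus\{v\}$, construct $\mathcal L$ with $A=\{e\}$ and $B$ the ends of $W$, and take its greatest element $S$. If $|S^\circ|=j$, add $S^\circ$ to a family $K_j(v)$.
4. Call the sets in $\bigcup_vK_j(v)$ *candidates*. Keep a candidate $Y$ if all of the following hold:
   - (a) $Y$ is thin.
   - (b) If $Y'\subsetneq Y$ is minimal for a vertex $v$, then $Y'\in L_{j-1}(v)$.
   - (c) If the root of a proper trap $(\beta,Y)$ is a core and contains an end of $v$, then $Y\in K_j(v)$.
   - (d) No other candidate $Y'$ with the same colors satisfies $Y\subseteq Y'\cup\mathrm{sh}(Y')$.
5. Let $L_j(v)$ consist of $L_{j-1}(v)$ and the kept candidates that are minimal for $v$.

**Theorem 10** *Algorithm 1 runs in time $n^{O(1)}$ times a small factor, and its lists have small length. With probability at least $1/2$, every list $L_k(v)$ contains all rigid sets that are minimal for $v$.*

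**Proof:** We use induction on $j$. Assume that the lists $L_{j-1}$ have small length, and that each $L_{j-1}(v)$ contains all rigid sets of size less than $j$ that are minimal for $v$.

We first show that rigid sets are found. Let $Y$ be rigid with $|Y|=j$. Let $(\beta,Y)$ be a proper trap whose root $C$ is a core, let $z$ be the vertex of $\beta$, and let $e\in C$ be an end of $v$. Each vertex $u$ of another block lies in the shadow of a proper subset of $Y$, so $L_{j-1}(u)$ contains a proper subset of $Y$. No vertex of $Y\cup\{z\}$ lies in such a shadow. By Proposition 9, with noticeable probability the set $Z$ in Line 3 contains the vertices of all other blocks and avoids $Y\cup\{z,v\}$.

In that case $Y$ and the link of $z$ form a cut. To see this, consider a segment from an end of $C$ to an end $f$ of another vertex, outside $Y$. It gives a path of $G-Y$ that ends in $\bar f$. By Proposition 5(3) and the choice of $Z$, either $\bar f=\bar\beta$ or $\bar f\in C\setminus\{\beta\}$. In both cases $f\in C$. No segment joins $\beta$ to $\bar\beta$, by Proposition 5(4). Finally, the only link that leaves $C$ is that of $z$.

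Let $S$ be a minimal cut contained in this cut. With noticeable probability $S\in\mathcal L$. Let $S_*$ be the greatest element of $\mathcal L$. By Proposition 5(1), the ends of $C$ that are nodes of $\Gamma$ induce a connected subgraph of $\Gamma$. Since $C$ is full, every $y\in Y$ has an end adjacent to this subgraph. So $y$ has a node in $\mathrm{src}(S)\subseteq\mathrm{src}(S_*)$, and is not right of $S_*$. All terminals are right of $S_*$. By Proposition 4, no cycle of $G-S_*^\circ$ meets $Y$. Hence $S_*^\circ$ dominates $Y$. It uses only colors of $Y$, so $S_*^\circ=Y$.

There are $n^{O(k)}$ triples $(Y,\beta,e)$. So a small number $\rho_j$ of repetitions ensures, with probability at least $1-1/(2k)$, that (c) holds for all rigid sets of size $j$. By Proposition 6, a rigid set that is minimal for some vertex has a proper trap whose root is a core. It is therefore a candidate. It satisfies (a) and (d) by rigidity, and (b) by induction.

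It remains to bound the length of $L_j(x)$. Consider a sunflower, with kernel $Y_0$, of kept candidates $Y_i$ that have the same colors and are minimal for $x$. Choose traps as in Proposition 6(1), and let $v\notin\mathrm{sh}(Y_0)$.

- If $v$ has an end in a core of the $i$-th trap, then $Y_i\in K_j(v)$, by Proposition 6(2) and (c).
- If $v$ has an end in a non-full block, then by (b) some $Y'\subsetneq Y_i$ lies in $L_{j-1}(v)$. As $v\notin\mathrm{sh}(Y_0)$ and $Y_i$ is thin, $Y'\not\subseteq Y_0$. So $Y'$ determines $i$.

Lemma 8 therefore applies with $\ell=2\rho_j+\max_v|L_{j-1}(v)|$. By (d), the sunflower has at most $a'(k)\ell$ sets. Thus at most $2^kk!\,(a'(k)\ell)^k$ sets are added to the list of $x$, which is a small number. All tests in Line 4 take time $2^{O(k)}n^{O(1)}$ per candidate or pair of candidates. □

## 7 An algorithm for $W$-Disjoint FVS: searching the lattice

We first make a solution rigid, using random subsampling in the manner of Valiant and Vazirani [22].

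**Proposition 10a** *In polynomial time one can randomly color some vertices of $D$ such that, if the instance has a solution, then with noticeable probability some solution is rigid.*

**Proof:** Guess the minimum size $p^*$ of a solution, and color $D$ uniformly with $p^*$ colors. With noticeable probability some solution is colorful. For each color in turn, guess an integer $1\le h\le\lceil\log n\rceil+2$, and let each vertex of this color keep it with probability $2^{-h}$.

Suppose that before this step, $m\ge1$ vertices of the color occur in colorful solutions. If $1/(4m)\le2^{-h}\le1/(2m)$, then exactly one of them keeps its color with probability at least $1/8$. If this happens for all colors, then exactly one colorful FVS remains. It is rigid, because a set that dominates a FVS is a FVS. □

The next lemma is the counterpart of the reduction in [2] that makes the solution an undirected cut.

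**Lemma 11** *Let $X$ be a solution, and let $W\ne\emptyset$. There are a vertex $z\notin X\cup\mathrm{sh}(X)$ and a partition of the ends of $W$ into nonempty sets $A,B$ with the following property. If $Z$ contains $\mathrm{sh}(X)$ and avoids $W\cup X\cup\{z\}$, then $X$ and the link of $z$ form a cut.*

**Proof:** The graph $G_0=G-X-\mathrm{sh}(X)$ is acyclic and contains $W$. By Theorem 1, the link of some vertex $z$ is a bridge of $\hat G_0$. Delete this link. Let $A$ be the set of terminal ends in the component of $z^+$, and let $B$ be the set of the others.

Both sets are nonempty. This is clear if $z\in W$. Otherwise, as $z\notin\mathrm{sh}(X)$, each end of $z$ reaches a terminal in $G-X$. These paths lie in $G_0$ by Proposition 5(4).

By the same proposition, every segment between ends outside $X$ lies in $\hat G_0$. It does not use the link of $z$, since $z\notin Z$. So deleting $X$ and this link separates $A$ from $B$ in $\Gamma$. □

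To search the lattice, we need to combine solutions that belong to different cuts. Segments on the two sides of a cut may compete for vertices of $Z$, so we leave five layers between the parts that are exchanged.

**Lemma 12** *There is a computable function $a''$ with the following property. Let the vertices of a bidirected graph $G'$ be partitioned into $Z,V_1,\ldots,V_7$, where $G'[Z]$ is acyclic and every segment joins equal or consecutive layers $V_h$. Suppose that a set of at most $k+1$ vertices contains an endpoint of every segment between $V_1$ and $V_2$, and likewise for $V_6$ and $V_7$. If $X_1,\ldots,X_N\subseteq V_1\cup V_7$ are FVSs and $N>a''(k)$, then $(X_i\cap V_1)\cup(X_j\cap V_7)$ is a FVS for some $i<j$.*

**Proof:** If two segments with four distinct endpoints meet, follow the first until it meets the second, and continue along the second through the link at that node. This gives a segment from any prescribed endpoint of the first to an endpoint of the second. We call this *switching*.

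Take the Tutte matrix of $\hat G'$ without the links of the vertices outside $Z$, and let $\Phi$ be its Schur complement with respect to the ends of $Z$. For a set $\sigma$ of ends outside $Z$, we have $\det\Phi[\sigma]\ne0$ if and only if $\sigma$ is the set of endpoints of a family of disjoint segments. Since $G'[Z]$ is acyclic, $\Phi_{ef}$ is a sum with one term for each segment from $e$ to $f$, and each term involves only the variables of its segment.

Let $Z'\subseteq Z$ be a set that meets no segment with an endpoint in $V_7$. Obtain $\Phi'$ by setting the variables of all edges at $Z'$, other than links, to zero. This does not change the rows and columns of $V_7$. The submatrix of $\Phi$ between the ends of $V_5\cup V_6$ and those of $V_7$ has rank at most $2k+2$, so we can write it as $MQ^{\mathsf T}$, where $M$ and $Q$ have $2k+2$ columns.

Let $\sigma$ be a set of ends of $V_5\cup V_6$, and let $\tau$ be the set of ends of some $U\subseteq V_7$. Expand $\det\Phi'[\sigma\cup\tau]$ into products of minors of its four blocks, and apply the Cauchy–Binet formula to the two off-diagonal blocks. The terms are indexed by pairs of subsets of the $2k+2$ columns, and each is a factor independent of $U$ times a factor depending only on $U$. Hence

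$$\det\Phi'[\sigma\cup\tau]=\varphi_{\sigma,Z'}(\psi(U)),\tag{3}$$

where $\psi(U)$ is a vector of dimension $\delta=4^{2k+2}$ and $\varphi_{\sigma,Z'}$ is a linear form. Let $\Psi_i$ be the span of all $\psi(U)$ with $U\subseteq V_7\setminus X_i$. Define $\Psi_i'$ symmetrically for $V_1$.

As long as some linear form vanishes on at least half of the current spaces $\Psi_i$ but not on all of them, keep only the indices where it vanishes. Do the same for the spaces $\Psi_i'$. Each step lowers the dimension of $\sum_i\Psi_i$ or of $\sum_i\Psi'_i$, so there are at most $2\delta$ steps. If $N\ge2^{2\delta+1}$, then two indices $i<j$ remain.

Suppose that a cycle avoids $(X_i\cap V_1)\cup(X_j\cap V_7)$. It meets both $X_i$ and $X_j$, and therefore meets all layers. Call a segment of this cycle *upper* if it has an endpoint in $V_6\cup V_7$, *lower* if it has one in $V_1\cup V_2$, and *middle* otherwise. Let $Z'$ be the set of vertices of $Z$ on middle segments. By switching, $Z'$ meets no segment with an endpoint in $V_1\cup V_7$.

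Let $\sigma$ consist of the endpoints of upper segments that are not in $V_7$. By (3), the form $\varphi_{\sigma,Z'}$ is nonzero on $\Psi_j$. It is therefore nonzero on $\Psi_m$ for more than half of the remaining indices $m$. For each such $m$, we can replace the upper segments by disjoint segments that avoid $Z'$ and whose endpoints are $\sigma$ and the ends of a subset of $V_7\setminus X_m$.

The symmetric statement holds for the lower segments, so some $m$ allows both replacements. The new upper segments have their endpoints in $V_5\cup V_6\cup V_7$, and the new lower ones in $V_1\cup V_2\cup V_3$. By switching they are disjoint. Together with the middle segments and the links at their endpoints, they form one or more cycles of $G'-X_m$, a contradiction. □

Fix a partition $A,B$ of the ends of $W$ into nonempty sets, a lattice $\mathcal L$, and an integer $q\le k$. Call $S\in\mathcal L$ *feasible* if $G_A(S)$ has a FVS of size at most $q$ inside $D\setminus Z$. Every element below a feasible element is feasible. Looking for the last separator with a solvable side is an idea of Lokshtanov and Ramanujan [15]. The enumeration below follows the dualize-and-advance scheme [9].

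**Lemma 13** *The number of maximal feasible elements of $\mathcal L$ is bounded by a computable function of $k$. They can all be found with a small number of feasibility tests and flow computations.*

**Proof:** Suppose that there are very many. By the Erdős–Szekeres theorem, applied to one coordinate at a time, there is a long sequence $S_1,\ldots,S_N$ of them in which every coordinate is constant or strictly monotone. Put $J_i=S_1\vee S_i$, so that $J_1\le\cdots\le J_N$, and let $G'=G_A(J_N)$. The *level* of a vertex of $G'-Z$ is the least $i$ such that it is left of $J_i$.

Suppose that a segment of $G'$ joins a vertex of level at most $i$ to a vertex $v$ of larger level. Then $v\in V(J_i)$. Since $v$ is left of $J_N$, it belongs to an increasing coordinate, and its level is $i+1$. So segments join equal or consecutive levels, and $V(J_i)$ contains an endpoint of each segment between levels $i$ and $i+1$.

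Let $X_i$ witness that $S_i$ is feasible. Let $X_i'$ consist of $X_i$ and the vertices of $V(S_i)$ that lie in $G'$. The terminals of $G'$ are left of $S_i$, so by Proposition 4 the set $X_i'$ is a FVS of $G'$. The vertices of $X_i'\setminus X_i$ have level $i+1$ if their coordinate is increasing, and level 1 if it is decreasing. Constant coordinates contribute no vertices.

Divide the levels $2,\ldots,5k+6$ into $k+1$ windows of five consecutive levels. For $i\ge5k+6$, the set $X_i'$ avoids one of these windows. Pass to a long subsequence on which this is the same window, and call its levels $V_2,\ldots,V_6$. Let $V_1$ and $V_7$ be the unions of the lower and of the higher levels. Pass to a further subsequence on which $|X_i\cap V_1|$ is constant.

By Lemma 12, $(X_i'\cap V_1)\cup(X_j'\cap V_7)$ is a FVS of $G'$ for some $i<j$. It consists of at most $q$ vertices of $X_i\cup X_j$, and of vertices of $V(S_i\vee S_j)$. The graph $G_A(S_i\vee S_j)$ is a subgraph of $G'$ that contains none of the latter. So $S_i\vee S_j$ is feasible, although $S_i$ and $S_j$ are distinct and maximal. This proves the bound.

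For the enumeration, suppose that some maximal feasible elements have been found, possibly none. Any other one exceeds each of them in some coordinate. For every choice of these coordinates, compute the least element of $\mathcal L$ that satisfies the resulting lower bounds, and test it. If none is feasible, we are done. Otherwise raise a feasible one, coordinate by coordinate: use binary search to find the largest lower bound on the coordinate for which the least element above the current one is still feasible. The result is a new maximal feasible element. □

**Algorithm 2** One round for $W$-Disjoint FVS

INPUT: An instance $G,W,D,p$.
OUTPUT: A solution, or 'FAIL'.

1. **if** $W=\emptyset$ **then return** $\emptyset$.
2. Color $D$ as in Proposition 10a, run Algorithm 1, and let $Z:=\mathrm{COVER}(L_k)$.
3. Choose at random a partition of the ends of $W$ into nonempty sets $A,B$, and an integer $0\le q\le p$.
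4. Construct $\mathcal L$. Find its maximal feasible elements, testing feasibility recursively.
5. **for** each such element $S$, with its witness $X_A$: search recursively for a FVS $X_B\subseteq D$ of $G_B(S)$ with $|X_B|\le p-q-|S^\circ|$. If one is found, **return** $S^\circ\cup X_A\cup X_B$.
6. **return** 'FAIL'.

The round also fails if the construction aborts, or if Line 4 exceeds the bounds of Lemma 13.

**Theorem 14** *$W$-Disjoint FVS can be solved in time $f(k)\,n^{O(1)}$, for a computable function $f$, with one-sided error probability at most $1/2$.*

**Proof:** We use induction on $|W|$. The terminals in $G_A(S)$ form a FVS of this graph, and they are a proper subset of $W$ because $B\ne\emptyset$. The same holds for $G_B(S)$. So all recursive calls have fewer terminals. By Proposition 4, every returned set is a solution.

Suppose that there is a solution, and assume for now that all recursive calls answer correctly. With noticeable probability, all of the following happen.

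- Some solution $X$ is rigid (Proposition 10a).
- The lists are complete (Theorem 10). Then every vertex of $\mathrm{sh}(X)$ has a subset of $X$ on its list.
- The set $Z$ contains $\mathrm{sh}(X)$ and avoids $X\cup\{z\}$, with $z$ as in Lemma 11. This is Proposition 9 for the family of subsets of $X$, which applies because $X$ is thin.
- The partition $A,B$ is that of Lemma 11.
- A fixed minimal cut $S_0$, contained in $X$ and the link of $z$, belongs to $\mathcal L$ (Proposition 4).
- The integer $q$ is the number of vertices of $X$ that are left of $S_0$.

Since $X\cap Z=\emptyset$, the element $S_0$ is then feasible. Line 4 finds a maximal feasible element $S\ge S_0$, and $|S^\circ|=|S_0^\circ|$. The graph $G_B(S)$ is a subgraph of $G_B(S_0)$. So its cycles are met by the at most $p-q-|S^\circ|$ vertices of $X$ that are right of $S_0$, and Line 5 returns a solution.

A round makes a small number of recursive calls. By repeating each of them a small number of times, we ensure that all are correct with probability at least $1/2$. A small number of rounds then succeeds with probability at least $1/2$. The recursion has depth at most $k+1$, so the total number of calls is small. Each call takes time $n^{O(1)}$ times a small factor. □

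## 8 An algorithm for FVS: iterative compression

It remains to supply the set $W$, for which we use the method of Reed, Smith and Vetta [21].

**Theorem 15** *There are a computable function $f$ and a randomized algorithm that, given a bidirected graph $G$ on $n$ vertices, a set $D\subseteq V$ and an integer $k$, runs in time $f(k)\,n^{O(1)}$. If $G$ has a FVS $X\subseteq D$ with $|X|\le k$, it returns one with probability at least $1/2$. Otherwise it returns 'NO'.*

**Proof:** Insert the vertices one at a time, maintaining a solution $X$ for the current induced subgraph. After inserting $v$, the set $W=X\cup\{v\}$ is a FVS of size at most $k+1$. For every $W'\subseteq W\cap D$ with $|W'|\le k$, delete $W'$ and apply Theorem 14 with terminals $W\setminus W'$, deletable set $D\setminus W$ and budget $k-|W'|$. Repeat each call $O(\log n)$ times. A returned set, together with $W'$, is a solution for the current subgraph.

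If the current subgraph has a solution, then its intersection with $W$ is one of the sets $W'$. So a solution is found with probability at least $1-1/(2n)$. If none is found, we return 'NO'. This is justified because a solution for $G$ restricts to one for every induced subgraph. □

**Corollary 16** *The following problems have randomized FPT algorithms with one-sided error.*

1. *Given a graph and a perfect matching $M$, decide whether the forcing number of $M$ is at most $k$.*
2. *Given a graph and a perfect matching $M$, decide whether the anti-forcing number of $M$ is at most $k$.*
3. *Given an edge-colored graph with any number of colors, find at most $k$ vertices that meet all properly colored cycles.*

**Proof:** Regard the edges of $M$ as links. The cycles of the resulting bidirected graph are the $M$-alternating cycles, and its FVSs are the forcing sets of $M$. For Part 2, replace every edge $ef\notin M$ by a new vertex $v$ and the edges $ev^-$ and $v^+f$. Let $D$ be the set of new vertices.

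For Part 3, represent each vertex by a deletable vertex $v$. For each color $\kappa$ at $v$, add an undeletable vertex $v_\kappa$, and join $v_\kappa^-$ to both ends of $v$. An edge $uv$ of color $\kappa$ becomes the edge $u_\kappa^+v_\kappa^+$. A cycle that arrives through $v_\kappa$ must pass through $v$ and leave through some $v_{\kappa'}$ with $\kappa'\ne\kappa$, and every such passage is possible. So the cycles correspond to the properly colored cycles, with the same deletable vertices. □

*Remark:* The function $f$ is large, mainly because the lengths of the lists are raised to a power in each of the $k$ stages of Algorithm 1. We have not tried to optimize it. We also leave open whether the algorithm can be made deterministic. The subsampling in Proposition 10a appears to be the main obstacle.
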